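\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cond}[1]{\textup{\textbf{(c#1)}}}

\begin{document}

\title{Circle patterns with obtuse angles via Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhou's extension of the Koebe-Andreev-Thurston Theorem to obtuse exterior intersection angles. When disks are written as vectors in Minkowski space, the angle conditions force these vectors into convex position. A tangency packing can then be deformed to the required pattern by scaling the angles. The same argument yields uniqueness.

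\medskip
\noindent{\bf Mathematics Subject Classifications (2020):} 52C26, 52C25, 51M10.
\end{abstract}

\section{Introduction}

By a circle pattern we mean a finite family $\mathcal P=\{D_v\}_{v\in V}$ of closed round disks in the Riemann sphere $\hat{\mathbb C}$. Joining $u$ to $v$ whenever $D_u$ meets $D_v$ gives its contact graph. The exterior intersection angle of two crossing disks is the angle at a corner of the lens $D_u\cap D_v$, and it is $0$ for externally tangent disks. The pattern is \textbf{irreducible} if no proper subfamily covers $\hat{\mathbb C}$.

Let $\mathcal T$ be a simplicial triangulation of the sphere, with vertex set $V$ and edge set $E$. We say that $\mathcal P$ \textbf{realizes} $(\mathcal T,\Theta)$ if its contact graph is the $1$-skeleton of $\mathcal T$ and its exterior intersection angles are given by $\Theta:E\to[0,\pi)$. Which data can be realized? The first answer concerns $\Theta=0$; see \cite{Koebe,Stephenson}.

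\begin{theorem}[Koebe]\label{T-Koebe}
For every $\mathcal T$ there is a circle pattern realizing $(\mathcal T,0)$. It is unique up to M\"obius and anti-M\"obius maps.
\end{theorem}

Angles in $[0,\pi/2]$ were treated by Andreev~\cite{Andreev} (see also~\cite{RHD}), Thurston~\cite{Thurston} and Marden-Rodin~\cite{MR}. Zhou~\cite[Theorem 1.4]{Zhou1} found the following extension to obtuse angles, and our purpose is to prove it more simply. A \textbf{$k$-cycle} is a simple closed curve made of $k$ edges, and its \textbf{angle sum} is the sum of $\Theta$ over these edges. It is \textbf{separating} if there is a vertex on each side of it.

\begin{theorem}[Zhou]\label{T-main}
Suppose that $|V|\geq5$ and that $\Theta:E\to[0,\pi)$ has the following properties.
\begin{itemize}
\item[\cond1] $\Theta(e_1)+\Theta(e_2)<\Theta(e_3)+\pi$ for the three sides $e_1,e_2,e_3$ of any triangle of $\mathcal T$, taken in any order.
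\item[\cond2] $\Theta(e_1)+\Theta(e_2)\leq\pi$ for any arc of two edges $e_1,e_2$ with non-adjacent endpoints. If $\mathcal T$ is the boundary of a triangular bipyramid, at least one of these inequalities is strict.
\item[\cond3] Every separating $3$-cycle has angle sum less than $\pi$.
\item[\cond4] Every separating $4$-cycle has angle sum less than $2\pi$.
\end{itemize}
Then $(\mathcal T,\Theta)$ is realized by an irreducible circle pattern on $\hat{\mathbb C}$.
\end{theorem}

The proof in~\cite{Zhou1} handles patterns that cover the sphere in spherical geometry, and the others in Euclidean geometry. (We cite the version containing both cases. The first was later reworked as a separate paper~\cite{Zhou2}.) In each case a topological degree is computed from the existence and uniqueness statements of Andreev or Marden-Rodin. To control limits, that proof follows a geodesic triangulation through the centers, studies its curvatures as radii tend to zero, and analyzes the flower of disks around each vertex. Vanishing angles require a further limit.

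The proof below needs none of these steps and treats all cases together. Its only input from circle packing theory is the existence part of Theorem~\ref{T-Koebe}. If we also use the uniqueness part, we obtain the following supplement.

\begin{theorem}\label{T-unique}
Under the hypotheses of Theorem~\ref{T-main}, any two circle patterns realizing $(\mathcal T,\Theta)$ differ by a M\"obius or anti-M\"obius map.
\end{theorem}

\begin{remark}
Uniqueness in this generality is posed as a question in~\cite[Section 5]{Zhou1}, where known cases are listed. When all triangles have angle sum greater than $\pi$, it is deduced in~\cite{Zhou1,Zhou2} from a theorem of Rivin-Hodgson~\cite{RH}. We include it as a by-product and make no claim of priority.
\end{remark}

Here is the idea. A disk $D_v$ is a unit vector $n_v$ in Minkowski space, and we impose only closed conditions on the products $\ip{n_u}{n_v}$. The key observation is that \cond2 becomes a linear inequality:
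\[
\ip{n_u+n_w}{n_v}\leq0\qquad\text{for all $v$, whenever $u,w$ are non-adjacent.}
\]
From this inequality and an edge count we find that the $n_v$ span the cone over a convex polytope with the same graph as $\mathcal T$. Convexity keeps non-adjacent disks apart and gives irreducibility. By Dehn's rigidity theorem it also allows the angles to be perturbed. The same inequality shows that the Gram matrix stays bounded. So the set of $t\in[0,1]$ for which $t\Theta$ can be realized is open and closed, and it contains $0$.

Several ingredients come from earlier work. The continuity method is that of Andreev~\cite{Andreev}, and Gram matrices are a standard tool for polytopes~\cite{Diaz}. The closest precedent is due to J.~Bowers~\cite{Bowers}. Building on Connelly-Gortler~\cite{CG} and Bowers-Bowers-Pratt~\cite{BBP}, he proved the non-obtuse theorem by deforming a tangency packing through convex configurations in Minkowski space. Our Lemma~\ref{L-open} is his infinitesimal rigidity theorem, in the form quoted in~\cite{BBL}, applied to our configurations. From Zhou~\cite{Zhou1} we take the idea of deriving irreducibility from the absence of fourfold intersections. He also recovers a polyhedron from the contact graph when all triangles have angle sum greater than $\pi$~\cite[Theorem 3.1]{Zhou2}. What we add is the use of the vectors $n_u+n_w$ to get convexity and compactness directly from the Gram matrix, with obtuse angles allowed.

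Section~\ref{S-2} contains preliminaries. Section~\ref{S-3} proves convexity and turns vectors into circle patterns. Section~\ref{S-4} carries out the deformation and proves both theorems. The appendix recalls the short proof of Dehn's theorem.

\section{Preliminaries}\label{S-2}

From now on $|V|\geq5$. Since $|E|=3|V|-6$, some two vertices are non-adjacent. Let $W$ be the set of functions $\Theta:E\to[0,\pi)$ satisfying \cond1--\cond4. In this section and the next we fix $\Theta\in W$ and write $\Theta_{uv}$ for its value on the edge $uv$.

\subsection{Two combinatorial facts}

A $3$-cycle either bounds a triangle of $\mathcal T$ or is separating. Hence, in view of \cond3, \emph{the inequalities in \cond1 hold for every $3$-cycle}. We use \cond1 in this form.

Call a set of vertices \textbf{forbidden} if it is a non-adjacent pair or the vertex set of a $3$-cycle with angle sum at most $\pi$. Given a non-adjacent pair $u,w$, call a common neighbor $v$ \textbf{tight} if $\Theta_{uv}+\Theta_{vw}=\pi$. Let $Z(u,w)$ consist of $u$, $w$ and their tight common neighbors.

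\begin{lemma}\label{L-comb}
\leavevmode
\begin{itemize}
\item[$(i)$] Any four vertices include a non-adjacent pair or a $3$-cycle with angle sum less than $\pi$.
\item[$(ii)$] If $u,w$ are non-adjacent, then $Z(u,w)\neq V$, and $\{u,w\}$ is the only forbidden subset of $Z(u,w)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The edges between four pairwise adjacent vertices cut the sphere into four triangular regions. One of them contains a fifth vertex, and \cond3 applies to its boundary.

$(ii)$ Let $a,b$ be distinct tight vertices. The $4$-cycle $uawb$ has angle sum $2\pi$, so by \cond4 one of its sides contains no vertex. That side contains a diagonal, which must be $ab$. By \cond1 for the cycle $wab$,
\[
\Theta_{ua}+\Theta_{ub}+\Theta_{ab}=2\pi-\Theta_{wa}-\Theta_{wb}+\Theta_{ab}>\pi.
\]
Thus $uab$, and likewise $wab$, has angle sum greater than $\pi$. By \cond3 both bound triangles of $\mathcal T$.

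If there were three tight vertices, the six resulting triangles would make up all of $\mathcal T$. Then $\mathcal T$ would be a triangular bipyramid with equality throughout \cond2, which is excluded. So there are at most two tight vertices, and both claims follow.
\end{proof}

\subsection{Three-circle configurations}

The next lemma is standard.

\begin{lemma}\label{L-three}
Let $abc$ be a $3$-cycle with angle sum $s$. Let $G$ be the matrix indexed by $a,b,c$ with $G_{ii}=1$ and $G_{ij}=-\cos\Theta_{ij}$ for $i\neq j$.
\begin{itemize}
\item[$(i)$] If $s>\pi$, then $G$ is positive definite.
\item[$(ii)$] If $s\leq\pi$, there is a vector $\xi$ with positive entries such that $\xi^TG\xi\leq0$, with strict inequality if $s<\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The three numbers $\pi-\Theta_{ij}$ have sum less than $2\pi$ and, by \cond1, satisfy the strict triangle inequalities. So they are the sides of a non-degenerate spherical triangle, and $G$ is the Gram matrix of its vertices.

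$(ii)$ The numbers $\theta_{ij}=\Theta_{ij}+(\pi-s)/3$ have sum $\pi$ and are positive (use \cond1 if $s=\pi$). Take a Euclidean triangle whose sides $i,j$ meet at the angle $\theta_{ij}$. Its side lengths $\xi_i$ and outer unit normals $\nu_i$ satisfy $\sum\xi_i\nu_i=0$. For $i\neq j$ we have $G_{ij}\leq-\cos\theta_{ij}=\nu_i\cdot\nu_j$. Hence $\xi^TG\xi\leq|\sum\xi_i\nu_i|^2=0$, and these inequalities are strict if $s<\pi$.
\end{proof}

\subsection{Disks as vectors}\label{S-disks}

Let $\R^{3,1}$ be $\R^4$ with the form $\ip xy=x_1y_1+x_2y_2+x_3y_3-x_4y_4$. Put
\[
L=\{x:\ip xx\leq0,\ x_4>0\},\qquad L^\circ=\{x:\ip xx<0,\ x_4>0\}.
\]
If $x,z\in L$, then $\ip xz\leq0$, with strict inequality if one of them lies in $L^\circ$. Consequently,
\begin{equation}\label{E-future}
x\in L,\quad \ip zz\leq0,\quad \ip xz<0\qquad\Longrightarrow\qquad z\in L.
\end{equation}
Any $x$ with $\ip xx<0$ can be moved to the positive $x_4$-axis by an element of $O(3,1)$.

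Identify $\hat{\mathbb C}$ with the unit sphere $\mathbb S^2\subset\R^3$, and put $\hat p=(p,1)\in L$ for $p\in\mathbb S^2$. The form is positive semidefinite on $\hat p^\perp$. The elements of $O(3,1)$ that preserve $L$ act on $\mathbb S^2$ as the M\"obius and anti-M\"obius maps.

To the disk $D$ with center $o$ and radius $r\in(0,\pi)$ we assign the vector
\[
n=\frac{(o,\cos r)}{\sin r},\qquad\text{so that}\qquad D=\{p:\ip n{\hat p}\geq0\}.
\]
This is a bijection between disks and vectors with $\ip nn=1$. For two disks whose centers are at distance $d$,
\begin{equation}\label{E-inv}
\ip n{n'}=\frac{\cos d-\cos r\cos r'}{\sin r\sin r'}.
\end{equation}
Thus disjoint disks have $\ip n{n'}<-1$, and disks meeting at exterior angle $\theta\in[0,\pi)$ have $\ip n{n'}=-\cos\theta$. Both converses hold when $r,r'\leq\pi/2$ and $n'\neq-n$.

\section{Patterns of circles and convex polytopes}\label{S-3}

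\subsection{Configurations}

\begin{definition}
A \textbf{$\Theta$-configuration} on $B\subset V$ is a family $\mathbf n=(n_v)_{v\in B}$ in $\R^{3,1}$ such that $\ip{n_v}{n_v}=1$ and, for distinct $u,v\in B$,
\[
\ip{n_u}{n_v}=-\cos\Theta_{uv}\quad\text{if }uv\in E,\qquad
\ip{n_u}{n_v}\leq-1\quad\text{if }uv\notin E.
\]
Unless $B$ is mentioned, $B=V$.
\end{definition}

Every pattern realizing $(\mathcal T,\Theta)$ gives a $\Theta$-configuration. Note that $\ip{n_u}{n_v}<1$ for all $u\neq v$.

\begin{lemma}\label{L-key}
Let $\mathbf n$ be a $\Theta$-configuration on $B$, and let $u,w\in B$ be non-adjacent. Then $\ip{n_u+n_w}{n_v}\leq0$ for all $v\in B$, with strict inequality if $v\notin Z(u,w)$.
\end{lemma}

\begin{proof}
If $v\in\{u,w\}$, the product is $1+\ip{n_u}{n_w}\leq0$. If $v$ is a common neighbor, it is $-\cos\Theta_{uv}-\cos\Theta_{vw}$. By \cond2 this is at most $0$, and it vanishes only if $v$ is tight. For any other $v$, one of $\ip{n_u}{n_v}$, $\ip{n_w}{n_v}$ is at most $-1$ and the other is less than $1$.
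\end{proof}

\subsection{Convexity}

For the rest of this section, fix a $\Theta$-configuration $\mathbf n$ and a non-adjacent pair $u,w$, and set $y=n_u+n_w$. Then $\ip yy\leq0$. Since $Z(u,w)\neq V$, Lemma~\ref{L-key} shows that $y\neq0$. Replacing $\mathbf n$ by $-\mathbf n$ if necessary, we assume that $y\in L$.

\begin{lemma}\label{L-edge}
For every edge $ab$ there is $q_{ab}\in L$ such that
\[
\ip{q_{ab}}{n_a}=\ip{q_{ab}}{n_b}=0,\qquad \ip{q_{ab}}{n_v}<0\quad\text{for all }v\neq a,b.
\]
\end{lemma}

\begin{proof}
Suppose first that $\Theta_{ab}=0$. Take $q_{ab}=n_a+n_b$, which is orthogonal to $n_a$, to $n_b$ and to itself. Let $v\neq a,b$. If $v$ is adjacent to both $a$ and $b$, then $\Theta_{av}+\Theta_{bv}<\pi$ by \cond1. If not, one of $\ip{n_a}{n_v}$, $\ip{n_b}{n_v}$ is at most $-1$. Either way $\ip{q_{ab}}{n_v}<0$. In particular $\ip{q_{ab}}y<0$, so $q_{ab}\in L$ by~\eqref{E-future}.

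For the case $\Theta_{ab}>0$ we need the following claim.
\begin{equation}\label{E-claim}
\text{If $q\in L^\circ$, then $\{v:\ip q{n_v}\geq0\}$ contains no forbidden set.}
\end{equation}
Indeed, for a forbidden set $S$ there is a vector $z=\sum_{v\in S}\xi_vn_v$ with all $\xi_v>0$ and $\ip zz\leq0$. For a pair take the sum, and for a triple use Lemma~\ref{L-three}$(ii)$. If $S=\{u,w\}$, then $z=y\in L$. Otherwise $S\not\subset Z(u,w)$ by Lemma~\ref{L-comb}$(ii)$, so $\ip yz<0$ by Lemma~\ref{L-key}, and $z\in L$ by~\eqref{E-future}. In both cases $\ip qz<0$, which proves~\eqref{E-claim}.

Now let $\Theta_{ab}>0$. Then $n_a,n_b$ span a positive definite plane, so the convex set $\Lambda=L^\circ\cap\{n_a,n_b\}^\perp$ is non-empty. For $v\neq a,b$ consider its relatively closed subset
\[
\Lambda_v=\{q\in\Lambda:\ip q{n_v}\geq0\}.
\]
These subsets are pairwise disjoint, by~\eqref{E-claim} and Lemma~\ref{L-comb}$(i)$.

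None of them equals $\Lambda$. For if $\Lambda_v\neq\emptyset$, then by~\eqref{E-claim} $abv$ is a $3$-cycle with angle sum greater than $\pi$. By Lemma~\ref{L-three}$(i)$, the vectors $n_a,n_b,n_v$ span a positive definite $3$-space, whose normal line meets $\Lambda$. So $\ip{\cdot}{n_v}$ is a non-zero linear function on the plane $\{n_a,n_b\}^\perp$ that vanishes at a point of the open subset $\Lambda$. It is therefore negative somewhere on $\Lambda$.

Since $\Lambda$ is connected, it is not a finite disjoint union of proper closed subsets. Take $q_{ab}\in\Lambda\setminus\bigcup_v\Lambda_v$.
\end{proof}

The vector $h=\sum_{ab\in E}q_{ab}$ satisfies $\lambda_v:=-\ip h{n_v}>0$ for every $v$. Hence the points $m_v=n_v/\lambda_v$ lie in the affine $3$-space $\{x:\ip hx=-1\}$. They are distinct, since the $n_v$ are distinct unit vectors. Let $Q$ be their convex hull.

\begin{proposition}\label{P-convex}
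The polytope $Q$ is $3$-dimensional. Its vertices are the points $m_v$, its edges are the segments $[m_a,m_b]$ with $ab\in E$, and all its facets are triangles. Moreover, $\ip{n_a}{n_b}<-1$ for every non-adjacent pair $a,b$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L-edge}, each segment $[m_a,m_b]$ with $ab\in E$ is an edge of $Q$. So $Q$ has $|V|$ vertices and at least $3|V|-6>|V|$ edges, and is therefore $3$-dimensional. By Euler's formula, a $3$-polytope with $|V|$ vertices has at most $3|V|-6$ edges, with equality only if all facets are triangles. This proves the description of $Q$.

Suppose that $a,b$ are non-adjacent and $\ip{n_a}{n_b}=-1$. By Lemmas~\ref{L-key} and~\ref{L-comb}$(ii)$, the function $\ip{n_a+n_b}{\cdot}$ is non-positive on $Q$ and not identically zero. It vanishes at $m_a$ and $m_b$, so these points lie in a common facet. That facet is a triangle, which gives $ab\in E$, a contradiction.
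\end{proof}

\subsection{From configurations to patterns}

\begin{proposition}\label{P-pattern}
After applying an element of $O(3,1)$, the disks $D_v$ given by $\mathbf n$ form an irreducible circle pattern realizing $(\mathcal T,\Theta)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P-convex} we have $\ip yy<0$, so we may assume that $y$ lies on the positive $x_4$-axis. Lemma~\ref{L-key} then says that every $n_v$ has non-negative last coordinate. That is, all radii are at most $\pi/2$. No two of the $n_v$ are opposite, because $\ip h{n_v}<0$. By Section~\ref{S-disks} and Proposition~\ref{P-convex}, the disks realize $(\mathcal T,\Theta)$.

Next, no point $p$ lies in four disks. Otherwise Lemmas~\ref{L-comb}$(i)$ and~\ref{L-three}$(ii)$ give a positive combination $z$ of three of their vectors with $\ip zz<0$. Since $z_4\geq0$, we get $z\in L^\circ$ and $\ip z{\hat p}<0$. This is impossible, as $p$ lies in all three disks.

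For irreducibility, fix $c\in V$. We must find a point that is not covered by the disks other than $D_c$. Take a facet $m_am_bm_c$ of $Q$ at $m_c$. It is enough to find $p\in\partial D_a\cap\partial D_b$ lying in no $D_v$ with $v\neq a,b,c$, because there are points outside $D_a\cup D_b$ arbitrarily close to such a $p$. The facet provides a vector $q$ orthogonal to $n_a,n_b,n_c$, with $\ip q{n_v}<0$ for all other $v$.

If $q\in L^\circ$, then $q$ is a positive combination of two null vectors $\hat p_1,\hat p_2$ of the plane $\{n_a,n_b\}^\perp$. Since $\ip q{n_c}=0$, one of $p_1,p_2$ belongs to $D_c$. This point lies in $\partial D_a\cap\partial D_b\cap D_c$, and hence in no fourth disk.

If $q\notin L^\circ$, the segment from $q_{ab}\in L$ to $q$ meets the boundary of $L$ at some vector $x$. This vector is orthogonal to $n_a,n_b$, and $\ip x{n_v}<0$ for $v\neq a,b,c$. In particular $x\neq0$, so $x$ is a positive multiple of some $\hat p$, and $p$ is the required point.
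\end{proof}

\section{Deforming the angles}\label{S-4}

\subsection{Openness}

Define $F:(\R^{3,1})^V\to\R^V\times\R^E$ by
\[
F(\mathbf n)=\Big(\big(\ip{n_v}{n_v}\big)_{v\in V},\ \big(\ip{n_u}{n_v}\big)_{uv\in E}\Big).
\]

\begin{lemma}\label{L-open}
Let $\Theta\in W$ and let $\mathbf n$ be a $\Theta$-configuration. Then $dF$ is surjective at $\mathbf n$, and every $\Theta'\in W$ close to $\Theta$ admits a configuration.
\end{lemma}

\begin{proof}
If $dF$ is not surjective, a linear relation between its components gives numbers $\omega_u$ and $\omega_{uv}=\omega_{vu}$, not all zero, such that
\[
\omega_un_u+\sum_{v:\,uv\in E}\omega_{uv}n_v=0\qquad\text{for all }u\in V.
\]
Write $n_v=\lambda_vm_v$ as in Section~\ref{S-3}, and put $\sigma_{uv}=\lambda_u\lambda_v\omega_{uv}$. The relation becomes $\lambda_u^2\omega_um_u+\sum_v\sigma_{uv}m_v=0$. Pairing it with $h$ gives $\lambda_u^2\omega_u=-\sum_v\sigma_{uv}$, so
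\[
\sum_{v:\,uv\in E}\sigma_{uv}(m_v-m_u)=0\qquad\text{for all }u\in V.
\]
By Proposition~\ref{P-convex} and Dehn's theorem (Theorem~\ref{T-Dehn}), all $\sigma_{uv}$ vanish. Then so do all $\omega_{uv}$ and $\omega_u$, a contradiction.

By the implicit function theorem, $F$ maps every neighborhood of $\mathbf n$ onto a neighborhood of $F(\mathbf n)$. The inequalities for non-adjacent pairs are strict at $\mathbf n$ by Proposition~\ref{P-convex}, so they persist nearby.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{L-closed}
Let $\Theta^k\to\Theta$, where $\Theta^k,\Theta\in W$, and let $\mathbf n^k$ be a $\Theta^k$-configuration. Then a subsequence of the Gram matrices $g^k=\big(\ip{n^k_u}{n^k_v}\big)_{u,v\in V}$ converges to the Gram matrix of a $\Theta$-configuration.
\end{lemma}

\begin{proof}
A symmetric matrix is the Gram matrix of vectors in $\R^{3,1}$ exactly when it has at most three positive eigenvalues and at most one negative eigenvalue. This condition is closed, and so are those defining a configuration. It therefore suffices to show that $(g^k)$ is bounded.

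Suppose it is not. Along a subsequence, $g^k_{uw}\to-\infty$ for some non-adjacent pair $u,w$. Use $O(3,1)$ to put $n^k_u+n^k_w$ on the positive $x_4$-axis. Then the disks of $u$ and $w$ have antipodal centers and equal radii tending to $0$. By Lemma~\ref{L-key}, all radii are at most $\pi/2$. After passing to a further subsequence, the center and radius of each disk converge, say to $o_v$ and $r_v$. Put $p=o_u$ and
\[
A=\{v:o_v=p,\ r_v=0\},\qquad B=\{v\notin A: v\text{ has a neighbor in }A\}.
\]
For $v\in B$, the circle of $v$ meets a circle that shrinks to $p$, so the distance from $o_v$ to $p$ is $r_v$. Since $v\notin A$, this forces $r_v>0$. Hence $n^k_v$ converges to a vector $n_v\in\hat p^\perp$. We obtain a $\Theta$-configuration on $B$ inside $\hat p^\perp$, where the form is positive semidefinite. Also $u\in A$, while $w\notin A\cup B$ because $o_w=-p$ and $r_w=0$.

We claim that $B$ contains a separating cycle without chords. Let $U$ be the union of the closed triangles of $\mathcal T$ having a vertex in $A$. Then $u$ is interior to $U$ and $w\notin U$. The boundary edges of $U$ have both ends in $B$. An even number of them meet at each vertex, so they split into cycles. Fix a generic arc from $u$ to $w$. It crosses $\partial U$ an odd number of times, so it crosses some cycle with vertices in $B$ an odd number of times. Let $\Gamma$ be a shortest such cycle. It separates $u$ from $w$. It has no chord, since a chord would split it into two shorter cycles, one of them crossed an odd number of times.

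If $\Gamma$ is a $3$-cycle, then \cond3 and Lemma~\ref{L-three}$(ii)$ give a vector of negative square in $\hat p^\perp$, which is impossible. So $\Gamma$ has at least four vertices, and it contains at least two non-adjacent pairs. Let $a,b$ be one of them. The vector $n_a+n_b\in\hat p^\perp$ has non-positive square, so by semidefiniteness it is orthogonal to all of $\hat p^\perp$. Lemma~\ref{L-key} now puts every vertex of $\Gamma$ in $Z(a,b)$. Thus $Z(a,b)$ contains a second non-adjacent pair, contrary to Lemma~\ref{L-comb}$(ii)$.
\end{proof}

\subsection{Existence and rigidity}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-main}}]
If $\Theta\in W$, then $t\Theta\in W$ for all $t\in[0,1]$. Consider the set of $t\in[0,1]$ for which a $t\Theta$-configuration exists. It contains $0$ by Theorem~\ref{T-Koebe}, is open by Lemma~\ref{L-open}, and is closed by Lemma~\ref{L-closed}. Hence it contains $1$, and Proposition~\ref{P-pattern} gives the required pattern.
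\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-unique}}]
The symmetric $V\times V$ matrices of rank $4$ and signature $(3,1)$ form a manifold $\mathcal G$ of dimension $4|V|-6=|V|+|E|$. By Proposition~\ref{P-convex}, every configuration spans $\R^{3,1}$, so its Gram matrix $g$ lies in $\mathcal G$. Near the configuration, $F$ factors through the map $\mathcal G\to\R^V\times\R^E$ that records the diagonal and edge entries. By Lemma~\ref{L-open} and the equality of dimensions, this map is a local diffeomorphism at $g$.

Let $X$ be the set of pairs $(t,g)$ such that $t\in[0,1]$ and $g$ is the Gram matrix of a $t\Theta$-configuration. As the inequalities for non-adjacent pairs are strict, the projection $X\to[0,1]$ is a local homeomorphism. By Lemma~\ref{L-closed}, $X$ is compact, so the projection is a covering. Its fiber over $0$ is a single point, by Proposition~\ref{P-pattern} and Theorem~\ref{T-Koebe}. Hence so is its fiber over $1$.

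Two patterns realizing $(\mathcal T,\Theta)$ thus give spanning families with the same Gram matrix, and these differ by an element of $O(3,1)$. This element preserves $L$, because $n_u+n_w\in L^\circ$ whenever $D_u$ and $D_w$ are disjoint. It therefore acts as a M\"obius or anti-M\"obius map.
\end{proof}

\section{Appendix}

We recall Dehn's theorem~\cite{Dehn} in its static form. The proof is the classical one, based on Cauchy's count of sign changes; see Gluck~\cite{Gluck}.

\begin{theorem}[Dehn]\label{T-Dehn}
Let $Q$ be a convex $3$-polytope with vertices $m_v$. Suppose real numbers $\sigma_{uv}=\sigma_{vu}$ are assigned to its edges so that $\sum_v\sigma_{uv}(m_v-m_u)=0$ for every $u$, the sum being over the neighbors of $u$. Then all $\sigma_{uv}$ vanish.
\end{theorem}

\begin{proof}
Suppose not, and let $H\subset\partial Q$ be a connected component of the graph formed by the edges with $\sigma_{uv}\neq0$. Around each vertex $m_u$ of $H$, the sign of $\sigma$ changes at least four times. Indeed, the edges of $Q$ at $m_u$ pass through the vertices of a convex polygon. If there were at most two changes, some linear function $f$ would satisfy $\sigma_{uv}f(m_v-m_u)>0$ for all edges $uv$ of $H$ at $m_u$, contradicting the equation at $u$.

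Let $H$ have $N_0$ vertices, $N_1$ edges and $N_2$ faces. Each face has a boundary walk of some length $k\geq3$. The number of sign changes along this walk is even and at most $k$, hence at most $2k-4$. Counting all sign changes by vertices and by faces, and using Euler's formula, we get
\[
4N_0\leq4N_1-4N_2=4N_0-8,
\]
a contradiction.
\end{proof}

\end{document}
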